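# When does a hyperbolic evolution preserve its constraints?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle Geroch's problem of whether a hyperbolic system with complete and integrable constraints has an initial-value formulation. It does if it is also formally integrable, and no hypothesis on the subsidiary system is needed. Neither completeness nor formal integrability can be omitted. In particular, there is an involutive system in $1+3$ dimensions, with polynomial coefficients and symmetric hyperbolic evolution equations, which has no solution for some smooth data satisfying the constraints. Under a rank condition we also prove quasilinear well-posedness and causality assuming hyperbolicity of the physical modes only, together with a converse for linear systems.

## 1. The problem and the results

Consider a smooth system for $u(t,x)$, with values in an open set $\mathcal O\subset\mathbb R^m$ and with $n$ space variables:
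$$e:=\partial_tu-A^j(w)\partial_ju-f(w)=0,\qquad \psi:=C^j(w)\partial_ju-g(w)=0. \tag{1}$$
Here $w=(t,x,u)$ and $\psi\in\mathbb R^c$. Write $A(\xi)=A^j\xi_j$, and similarly for other coefficients. A symbol is *symmetrizable* if it is self-adjoint for an inner product depending smoothly on $w$ and on $\xi\in S^{n-1}$. This includes the symmetric hyperbolic case.

The system is **integrable** if, for every smooth $u$,
$$\begin{pmatrix}\partial_t\psi-B^j\partial_j\psi-C^j\partial_je\\ M^j\partial_j\psi\end{pmatrix}=R\begin{pmatrix}e\\ \psi\end{pmatrix}, \tag{2}$$
with smooth matrices $B^j(w)$, $M^j(w)$ and $R(w,\partial u)$. We allow $M=0$. When $e=0$, (2) is the *subsidiary system*.

Comparing second derivatives gives $BC=CA$ and $MC=0$. Equivalently, $QP=0$, where $\zeta=(\tau,\xi)$ and
$$P(\zeta)=\begin{pmatrix}\tau-A(\xi)\\ C(\xi)\end{pmatrix},\qquad Q(\zeta)=\begin{pmatrix}-C(\xi)&\tau-B(\xi)\\0&M(\xi)\end{pmatrix}.$$
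We call the system

- **complete** if $\operatorname{rank}Q(\zeta)=c$ for all real $\zeta\ne0$;
- **strongly complete** if this holds for all nonzero $(\tau,\xi)\in\mathbb C\times\mathbb R^n$;
- **formally integrable** if, for each $k\geq1$, the derivatives of $(e,\psi)$ of order $<k$ define a submanifold $\mathcal R_k$ of the space of $k$-jets, their differentials span its conormal bundle, and $\mathcal R_{k+1}\to\mathcal R_k$ is onto.

An *involutive* system is a formally integrable system with involutive symbol [18]. This is the hypothesis of the Cartan–Kähler theorem.

A *syzygy* of $P$ is a polynomial row $q$ with $qP=0$. Geroch's "constraints" [6] are the linear syzygies. Our notions of integrability and completeness are his when the rows of $Q$ span all linear syzygies. They do so in all our counterexamples.

### Previous results

Geroch [6, §4] reduced constraint preservation to uniqueness for the subsidiary system, which then has to be checked case by case. Do a symmetric hyperbolic evolution, completeness and integrability suffice? Geroch, Nagy and Reula [7] record that "there is, apparently, no general theorem to this effect". Khavkine [10] takes hyperbolicity of the subsidiary system as a hypothesis. Reula [17] showed that it is inherited from the evolution equations under an additional condition on the constraints. Kakié [8] and Yang [22] proved smooth Cartan–Kähler theorems for special classes of involutive hyperbolic systems.

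For constant coefficients, Abalos and Reula [2] characterized the existence of a strongly hyperbolic pseudodifferential reduction. Abalos [1] derived the quasilinear subsidiary system. For constant coefficients he showed that it can be made strongly hyperbolic under his condition (v), which reads $\ker M(\xi)=\operatorname{im}C(\xi)$. He then removed (v) by a Fourier-space argument, noting that this does not directly extend to quasilinear systems.

### New results

**Theorem 1.** *Let (1) be integrable and let $A$ be symmetrizable. Assume that the system is either*

1. *strongly complete, or*
2. *complete and formally integrable.*

*Then every smooth local solution of $e=0$ with $\psi=0$ on $t=0$ has $\psi=0$ near $t=0$.*

**Theorem 2.** *There are integrable systems (1), with symmetric matrices $A^j$, of each of the following kinds.*

*(a) A linear involutive system in $1+2$ dimensions for which $u=0$ is a solution when $t\le0$, while for each $t\in(0,1)$ the constraints have no distribution solution near the spatial origin.*

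*(b) An involutive system in $1+3$ dimensions whose coefficients are polynomials in $u$ alone. For some smooth data satisfying the constraints, it has no $C^1$ solution near the origin.*

*(c) A complete linear system in $1+3$ dimensions with constant principal symbol, for which $u=0$ is a solution when $t\le0$, and which has no solution near the origin.*

Thus both conditions in case 2 of Theorem 1 are needed. Since the solutions do not exist, no other reduction or extension can repair these examples. In particular, Conditions 1–3 of [3] do not imply the existence statement made in §4 of that paper, and condition (v) of [1] cannot simply be dropped for quasilinear systems.

The next theorem does not assume that the evolution equations are hyperbolic.

**Theorem 3.** *Let (1) be integrable and strongly complete on $\mathbb R\times\mathbb T^n\times\mathcal O$. Then $\mathcal K=\ker C(w,\xi)$, $\xi\neq0$, is a smooth $A$-invariant vector bundle. Put $A_{\rm ph}=A|_{\mathcal K}$.*

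*(a) Let $A_{\rm ph}$ be symmetrizable and $s>n/2+1$. For every $u_0\in H^s(\mathbb T^n;\mathcal O)$ satisfying the constraints at $t=0$, there is $T>0$ and a unique solution of (1) in $C([0,T];H^s)\cap C^1([0,T];H^{s-1})$. It depends continuously on $u_0$. It can be continued as long as $u$ stays in a compact subset of $\mathcal O$ and $\partial_xu$ stays bounded.*

*(b) Let $A_{\rm ph}$ be symmetrizable. Let $\Gamma_w$ be the component containing $dt$ of the interior of*
$$\{\vartheta\in\mathbb R^{1+n}: P(w,\zeta+i\vartheta)\text{ is injective for all real }\zeta\}.$$
*Suppose two $C^1$ solutions $u,u'$ agree on $\{\varphi<0\}$, where $\varphi$ is smooth, $\varphi(X_0)=0$ and $d\varphi(X_0)\in\Gamma_{(X_0,u(X_0))}$. Then they agree near $X_0$.*

*(c) Conversely, let (1) be linear and homogeneous. Suppose all smooth data satisfying the constraints at $t_0$ have $C^1$ solutions on $[t_0,t_0+T]$ with $\|u(t)\|_{L^2}\le K\|u(t_0)\|_{L^2}$. Then $A_{\rm ph}(t_0,x,\xi)$ is uniformly diagonalizable with real eigenvalues.*

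Both $A_{\rm ph}$ and $\Gamma_w$ are unchanged when constraints are added to the evolution equations. Without constraints, $\Gamma_w$ is Gårding's hyperbolicity cone. The gap between (a) and (c) is the usual one between smooth and bounded symmetrizers. It disappears when the physical speeds have constant multiplicities. As in [1], any gauge freedom is assumed to have been fixed.

## 2. Two algebraic lemmas

Symbols in this section are real, homogeneous and smooth for $\xi\ne0$. Those of degree one are odd, and those of degree zero are even.

**Lemma 4.** *Let $a$ and $b$ be symbols of degree one, with $a$ square. Suppose $\mathcal V=\bigcap_{k\ge0}\ker ba^k$ has locally constant dimension and $a|_{\mathcal V}$ is symmetrizable. Then $a+Nb$ is symmetrizable for some $N$ of degree zero.*

*Proof.* Fix a point with $|\xi|=1$. The pair induced by $(a,b)$ on the quotient by $\mathcal V$ is observable. By the pole assignment theorem [21], we can choose $N$ at this point so that $a+Nb$ has distinct real eigenvalues on the quotient, none of them an eigenvalue of $a|_{\mathcal V}$. (Compare the reductions in [2].)

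This property persists nearby. There the whole space is the direct sum of $\mathcal V$ and smooth real eigenlines. Declaring the summands orthogonal gives a local symmetrizer $H$.

Put $Z=HN$. The conditions "$H>0$ and $Ha+Zb$ is symmetric" are convex in $(H,Z)$. Patch the local pairs by a partition of unity, average over $\xi\mapsto-\xi$, and set $N=H^{-1}Z$. ∎

Both $B$ and $M$ descend to $\mathbb C^c/\operatorname{im}C$. Projecting $\ker Q$ to its second component gives
$$\operatorname{rank}Q(\tau,\xi)=c-\dim\{v\in\mathbb C^c/\operatorname{im}C:\ Bv=\tau v,\ Mv=0\}. \tag{3}$$
In particular, condition (v) of [1] implies strong completeness.

**Lemma 5.** *Let $\hat M$ be a symbol of degree one with $\hat MC=0$. Suppose that, for all $\xi\neq0$, $\hat M$ annihilates no eigenvector of $B$ in $\mathbb C^c/\operatorname{im}C$. Then*
$$\bigcap_{k<c}\ker\hat MB^k=\operatorname{im}C, \tag{4}$$
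*and $C$ has locally constant rank. If $A+NC$ is symmetrizable, then so is $B+CN+N'\hat M$ for some $N'$ of degree zero.*

*Proof.* The left side of (4) is $B$-invariant by Cayley–Hamilton. It contains $\operatorname{im}C$, because $\hat MB^kC=\hat MCA^k=0$. A nonzero quotient would contain an eigenvector of the excluded kind. This proves (4).

The ranks of $C$ and of the stacked matrix $(\hat MB^k)_{k<c}$ therefore add up to $c$. Both are lower semicontinuous, so both are locally constant.

Put $\tilde A=A+NC$ and $\tilde B=B+CN$. Then $\tilde BC=C\tilde A$ and $\hat M\tilde B^k=\hat MB^k$. The orthogonal complement of $\ker C$ for a symmetrizer of $\tilde A$ is $\tilde A$-invariant. The map $C$ identifies it with $\operatorname{im}C$, so $\tilde B|_{\operatorname{im}C}$ is symmetrizable. Apply Lemma 4 to $(\tilde B,\hat M)$. ∎

## 3. Proof of Theorem 1

### Energy estimates

Let $a(t,x,\xi)$, $x\in\mathbb T^n$, have degree zero. Assume that $a$ and all its $\xi$-derivatives are Lipschitz in $(t,x)$. Expand $a=\sum Y_l(\xi)a_l(t,x)$ in spherical harmonics and put
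$$\operatorname{Op}(a)v=\sum_l Y_l(D)(a_lv).$$
Nonconstant harmonics are set to zero at $\xi=0$. The series converges rapidly.

We use the following standard consequences of Calderón's commutator estimate [5, 20].

- $\operatorname{Op}(a)$ is bounded on $H^\sigma$ for $|\sigma|\le1$, and $[\operatorname{Op}(a),|D|]$ is bounded on $L^2$.
- $\operatorname{Op}(a)\operatorname{Op}(b)-\operatorname{Op}(ab)$ and $\operatorname{Op}(a)^*-\operatorname{Op}(a^*)$ gain one derivative within this range.
- So does $[\operatorname{Op}(a),J]$, uniformly for a family of Friedrichs mollifiers $J$.

Say that $\mathcal A$ has *first-order symbol* $a$ if $\mathcal A-i\operatorname{Op}(a/|\xi|)|D|$ is bounded on $L^2$. Suppose $H$ symmetrizes $a$. For large $\kappa$, the operator $\Sigma=\operatorname{Re}\operatorname{Op}(H)+\kappa\langle D\rangle^{-1}$ is positive definite, while $\partial_t\Sigma$ and $\Sigma\mathcal A+\mathcal A^*\Sigma$ are bounded. Differentiating $(\Sigma v,v)$ gives
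$$\|v(t)\|_0\lesssim\|v(0)\|_0+\int_0^t\|(\partial_t-\mathcal A)v\|_0\,dt', \tag{5}$$
where $\|\cdot\|_\sigma$ is the $H^\sigma$ norm. By Friedrichs' lemma this holds for $v\in C([0,T];L^2)$. It also holds with $J\mathcal AJ$ in place of $\mathcal A$, uniformly in $J$.

For compactly supported $v$ and large $\lambda$, the same computation gives
$$\lambda\|v\|\lesssim\|(\partial_t+\lambda-\mathcal A)v\|, \tag{6}$$
where $\|\cdot\|$ is the space-time $L^2$ norm.

### An additional identity

In case 1, put $\Delta=0$ and $r=1$.

In case 2, let $d(\tau,\xi)$ be $\det(\tau-A(\xi))$, multiplied by $\tau$ if necessary to make its degree $r$ odd. Put $\Delta(\xi)=d(B(\xi),\xi)$. By Cayley–Hamilton,
$$\Delta C=C\,d(A,\xi)=0.$$
Hence $\Delta(\partial_x)\psi$, with the coefficients on the left, depends only on the $r$-jet of $u$. It vanishes on $\mathcal R_{r+1}$, and therefore on $\mathcal R_r$. So it is a smooth combination of derivatives of $(e,\psi)$ of order $<r$.

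Along our solution $e=0$, and (2) eliminates the time derivatives of $\psi$. In both cases we obtain, with smooth $R_\alpha(t,x)$,
$$\Delta(\partial_x)\psi=\sum_{|\alpha|<r}R_\alpha\partial_x^\alpha\psi. \tag{7}$$

Let $\hat M$ be obtained by stacking $M$ and $|\xi|^{1-r}\Delta$. It satisfies the hypothesis of Lemma 5. In case 1 this is (3). In case 2, an eigenvector annihilated by $\Delta$ has an eigenvalue $\tau$ with $d(\tau,\xi)=0$. Thus $\tau$ is real, and completeness and (3) show that $M$ does not annihilate the eigenvector.

Lemma 5, with $N=0$, now makes some $B+N'\hat M$ symmetrizable.

### Local uniqueness

Fix $X_0$ on $t=0$. Extend the symbols from a neighbourhood of $X_0$ by composing them with a smooth map into that neighbourhood which is the identity near $X_0$. By (6), for $v$ supported near $X_0$,
$$\lambda\|v\|\lesssim\|(\partial_t+\lambda-B^j\partial_j)v\|+\|M^j\partial_jv\|+\|\langle D\rangle^{1-r}\Delta(\partial_x)v\|. \tag{8}$$

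By (2), $\psi$ vanishes to infinite order on $t=0$. Replace it by zero for $t<0$. Let $\chi$ be a cutoff supported in $|X-X_0|<\delta$ and equal to $1$ for $|X-X_0|\le\delta/2$. Put
$$\phi=t+|X-X_0|^2,\qquad v=e^{-\lambda\phi}\chi\psi,\qquad \nu=\lambda\delta,\qquad\lambda\ge\delta^{-2}.$$
Terms containing derivatives of $\chi$ are $O_\delta(e^{-\lambda\delta^2/4})$. Up to such terms, (2) bounds the first two norms on the right of (8) by $O(\nu)\|v\|$, and (7) gives
$$\Delta(\partial_x)v=\sum_{|\alpha|<r}\partial_x^\alpha(c_\alpha v),\qquad|c_\alpha|\lesssim\nu^{r-|\alpha|}.$$
This bounds the frequencies $|\xi|\ge\nu$ of the third norm by $O(\nu)\|v\|$. The frequencies $|\xi|\le\nu$ obey the same bound, because $\Delta(\partial_x)$ maps $L^2$ to $H^{-r}$.

The constants in these $O(\nu)$ bounds do not depend on $\delta$. For small $\delta$ we can therefore absorb them, obtaining $\|v\|=O_\delta(e^{-\lambda\delta^2/4})$. Letting $\lambda\to\infty$ shows that $\psi=0$ near $X_0$ for $t\ge0$. Reversing time completes the proof. ∎

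## 4. The involutive counterexamples

We choose a constraint operator with an infinite-dimensional cokernel, as in the non-solvability examples of Lewy [12] and Mizohata [14]. A symmetric hyperbolic evolution can induce an ill-posed evolution on that cokernel. A frequency cascade, in the spirit of Pliś [16], then creates an obstruction from zero data.

### 4.1 The system

Let $y\in\mathbb R$ and $z\in\mathbb R/2\pi\mathbb Z$. Put
$$L=\partial_y-iy\partial_z,\qquad\bar L=\partial_y+iy\partial_z,\qquad\omega=e^{iz-y^2/2}.$$
Then $[L,\bar L]=2i\partial_z$ and $L\omega=0$.

Let $\gamma,\varepsilon,\rho$ be real functions of $t$, and let $V(t,y,z)$ satisfy $LV=0$. On $\mathbb C^4$-valued functions define
$$\begin{aligned}
\mathcal AU&=(\gamma U_2,\ \ \gamma LU_3+VU_4,\ \ \gamma\bar LU_2,\ \ \varepsilon U_1+\rho\partial_zU_4),\\
\mathcal CU&=(LU_1,\ \ LU_2,\ \ LU_3-2i\partial_zU_1,\ \ LU_4),\\
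\mathcal BG&=\mathcal AG+(0,\ 2i\gamma\partial_zG_1,\ 0,\ 0).
\end{aligned}$$
The commutator relation gives $\mathcal C\mathcal A=\mathcal B\mathcal C$. The coefficients of $\partial_y$ and $\partial_z$ in $\mathcal A$ are Hermitian, hence symmetric as real matrices.

Our system is
$$\partial_tU=\mathcal AU+F,\qquad\mathcal CU=G,\qquad F=(0,f,0,0). \tag{9}$$
It satisfies the identity $(\partial_t-\mathcal B)\psi=\mathcal Ce$ provided that
$$\partial_tG=\mathcal BG+\mathcal CF. \tag{10}$$

### 4.2 The range of $L$

For smooth $h(y,z)$ whose derivatives all decrease rapidly in $y$, put
$$\langle h\rangle_k=\iint h\,\omega^k\,dy\,dz,\qquad k\ge1.$$

**Lemma 6.** *(i) If all $\langle h\rangle_k$ vanish, then $Lf=h$ has a smooth solution, depending linearly on $h$ and smoothly on parameters.*

*(ii) If $Lf=h$ has a distribution solution near $(0,z_0)$, then $\Phi(\sigma)=\sum_k\langle h\rangle_k\sigma^k$ continues holomorphically from $|\sigma|<1$ across $\sigma=e^{-iz_0}$.*

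*Proof.* (i) For the Fourier coefficients in $z$, the equation is $f_j'+jyf_j=h_j$. Take
$$f_j(y)=\int_{y_j}^ye^{j(\eta^2-y^2)/2}h_j(\eta)\,d\eta,$$
with $y_j=0$ for $j\ge0$ and $y_j=\pm\infty$ for $j<0$. The two signs give the same function, because $\langle h\rangle_{-j}=0$. Choosing the sign of $y$ shows that $|f_j|\le\|h_j\|_{L^1}$, and the same bound holds for $j\ge0$. This bound decreases rapidly in $j$. The equation gives corresponding local bounds for all $y$-derivatives.

(ii) For a suitable cutoff $\chi$, the distribution $h-L(\chi f)$ vanishes near $(0,z_0)$. It has the same moments as $h$. So $\Phi(\sigma)$ is its pairing with $\sigma\omega/(1-\sigma\omega)$. On its support, $\omega$ stays away from $e^{iz_0}$. ∎

Put $E_k=(2\pi)^{-1}(k/\pi)^{1/2}\,\bar\omega^k$. Then
$$\langle E_k\rangle_l=\delta_{kl},\qquad\bar LE_k=0,\qquad\partial_zE_k=-ikE_k.$$
With $k_j=2^j$, we seek
$$V=\sum_{j\ge1}v_j(t)\,\omega^{k_j},\qquad G=\sum_{k\ge1}\big(a_k(t),\,p_k(t),\,0,\,b_k(t)\big)E_k.$$
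Suppose that the coefficients decrease rapidly and satisfy
$$\dot a_k=\gamma p_k,\qquad\dot p_k=2k\gamma a_k+\sum_jv_jb_{k+k_j},\qquad\dot b_k=\varepsilon a_k-ik\rho b_k. \tag{11}$$
Then components 1, 3 and 4 of (10) hold. Component 2 reads
$$Lf=\partial_tG_2-2i\gamma\partial_zG_1-VG_4.$$
By (11), the right side has vanishing moments, so Lemma 6(i) provides $f$.

### 4.3 The cascade

We regard $\gamma,\varepsilon,\rho,v_j$ as controls and switch on one at a time. A *pulse* is a multiple of a rescaled fixed nonnegative bump function. A pulse of integral $\theta$ acts on solutions of (11) as follows.

| Pulse | Control | Effect |
|---|---|---|
| $\mathsf W(\theta)$ | $\gamma$ | $(a_k,p_k)^T\mapsto\exp\!\big(\theta\left(\begin{smallmatrix}0&1\\2k&0\end{smallmatrix}\right)\big)(a_k,p_k)^T$ |
| $\mathsf E(\theta)$ | $\varepsilon$ | $b_k\mapsto b_k+\theta a_k$ |
| $\mathsf R(\theta)$ | $\rho$ | $b_k\mapsto e^{-ik\theta}b_k$ |
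| $\mathsf V_j(\theta)$ | $v_j$ | $p_k\mapsto p_k+\theta b_{k+k_j}$ |

Let $\mathsf S_j(\mu)$ be the following sequence, listed in order of time:
$$\mathsf V_j(\mu/2),\quad\mathsf R(\pi/k_{j+1}),\quad\mathsf V_j(-\mu/2),\quad\mathsf R(-\pi/k_{j+1}).$$
It leaves $a$ and $b$ unchanged, and adds
$$\tfrac\mu2\big(1-e^{-i\pi(k+k_j)/k_{j+1}}\big)b_{k+k_j}$$
to $p_k$. If $b$ is supported on powers of two, its only effect is therefore to add $\mu b_{k_{j+1}}$ to $p_{k_j}$.

Put $\beta_j=2^{-j^2}$. Let $X_j$ be the state with $b_{k_l}=\beta_l$ for $l\ge j$ and all other entries zero. Define $\theta_j>0$ by
$$\sinh\big(\theta_j\sqrt{2k_j}\big)=2^j\sqrt{2k_j}\,/\beta_{j+1}.$$
Then $\theta_j=O(j^22^{-j/2})$. Divide $I_j=[\frac1{j+1},\frac1j]$ into eleven equal intervals and apply the eleven pulses
$$\mathsf S_j(\beta_j),\quad\mathsf W(\theta_j),\quad\mathsf E(2^{-j}),\quad\mathsf W(-\theta_j),\quad\mathsf S_j(-\beta_j).$$

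Start from $X_{j+1}$. The first step creates $p_{k_j}=\beta_j\beta_{j+1}$. The second produces $a_{k_j}=2^j\beta_j$. The third creates $b_{k_j}=\beta_j$. The last two return $a$ and $p$ to zero. The final state is $X_j$, so the pieces join to a solution of (11) on $0<t<1$.

Extend the controls and the solution by zero to $t\le0$. We check smoothness at $t=0$.

The pulses in $I_j$ have length comparable to $j^{-2}$ and exponentially small integrals. Spatial derivatives of $V$ cost powers of $k_j$, which $\beta_j$ absorbs. Thus every derivative of $\gamma,\varepsilon,\rho,V$ is $O(j^{-\infty})$ on $I_j$.

On $I_j$ we have $|a_{k_j}|+|p_{k_j}|\lesssim4^j\beta_j$. The only other nonzero entries are $b_{k_l}$ for $l\ge j$ and, during $\mathsf S_j$, the entries $p_{k_l-k_j}$ for $l\ge j+2$. These are bounded by $\beta_l$. Hence, for every $q$,
$$\sup_{I_j}\sum_kk^q(|a_k|+|p_k|+|b_k|)\lesssim4^j\sum_{l\ge j}2^{ql}\beta_l=O(j^{-\infty}).$$
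Equation (11) gives the same decay for all time derivatives. So $G$ and $F$ are smooth for $t<1$, vanish for $t\le0$, and satisfy (10).

Fix $t\in(0,1)$. The series $\sum b_k(t)\sigma^k$ is supported on powers of two, and $|b_{k_l}(t)|=2^{-l^2}$ for large $l$. Its radius of convergence is $1$. By Hadamard's gap theorem, the unit circle is its natural boundary. Lemma 6(ii) gives:

$(*)$ *For $0<t<1$, the equation $LU_4=G_4(t)$ has no distribution solution near any point with $y=0$.*

### 4.4 Involutivity

We use the Riquier–Janet criterion [18]. Rank derivatives by order, then lexicographically with $t>x>y>z$, then by the unknown. (The variable $x$ appears in §4.5.) Suppose that:

- each first-order equation is solved for its highest derivative, and these leading derivatives are distinct;
- whenever two equations $\mathcal E_a,\mathcal E_b$ have leading derivatives $\partial_av,\partial_bv$ of the same unknown, $\partial_b\mathcal E_a-\partial_a\mathcal E_b$ is a combination of the equations and of differentiated equations whose leading terms are below $\partial_a\partial_bv$.

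Then the system is formally integrable, and the rows of its symbol form a Gröbner basis.

Such a system is also involutive. Indeed, the initial module is a direct sum of ideals generated by variables, so it has a linear free resolution. The module generated by the rows then has one too, which is Serre's criterion for involutivity. By formal integrability, every linear syzygy gives an identity as in (2).

In (9), the leading derivatives are $\partial_tU$ and $\partial_yU$. The required cross-derivative relation is $(\partial_t-\mathcal B)\psi=\mathcal Ce$. Together with $(*)$, this proves Theorem 2(a).

### 4.5 A polynomial system

We turn the coefficients into unknowns transported in an additional variable $x$. This device is due to Métivier [13].

The unknowns are now $U$, the collection $Z=(G,f,V,\gamma,\varepsilon,\rho)$, and two real functions $\chi,\eta$. Replace the coefficient $y$ by $\eta$ in $L$ and $\bar L$. Take the evolution equations
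$$\partial_tU=\mathcal AU+\chi F,\qquad\partial_tZ=\partial_xZ,\qquad\partial_t\chi=\partial_t\eta=0,$$
and the constraints
$$\begin{gathered}\mathcal CU=\chi G,\qquad\partial_xG=\mathcal BG+\mathcal CF,\qquad LV=0,\\ \partial_y(\gamma,\varepsilon,\rho,\chi)=\partial_z(\gamma,\varepsilon,\rho,\chi)=0,\qquad(\partial_x,\partial_y,\partial_z)\eta=(0,1,0).\end{gathered}$$
All coefficients are polynomials in the unknowns, and the evolution equations are symmetric hyperbolic.

Put $D=\partial_t-\partial_x$. The cross-derivative relations for $U$, $G$ and $V$ come from the expressions
$$\begin{gathered}(\partial_t-\mathcal B)(\mathcal CU-\chi G)-\mathcal C(\partial_tU-\mathcal AU-\chi F),\\ D(\partial_xG-\mathcal BG-\mathcal CF)-(\partial_x-\mathcal B)DG+\mathcal CDF,\qquad D(LV)-L(DV).\end{gathered}$$
In each of them the second derivatives cancel, and what remains vanishes on $1$-jets satisfying the equations. For the first, this is the computation of §4.1. For the other two, every remaining term contains $D$ applied to a coefficient. Each expression is therefore a combination of the undifferentiated equations.

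The relations for the other unknowns are commutation relations between constant vector fields. So the system is involutive by §4.4.

Prescribe data at $t=0$, for $x<1$, as follows. Let $U=0$ and $\eta=y$. Let $Z$ consist of the functions of §4.3, with $t$ replaced by $x$. Let $\chi(x)$ be smooth, positive for $x<0$ and zero for $x\ge0$. Since $\chi G=0$, all constraints hold.

Any $C^1$ solution near the origin has $\eta=y$, $\chi=\chi(x)$ and $G=G(t+x,y,z)$. For $0<-x<t$ it would satisfy
$$LU_4=\chi(x)\,G_4(t+x,y,z),\qquad \chi(x)>0,$$
contradicting $(*)$. This proves Theorem 2(b). ∎

## 5. The complete counterexample

Here we hide an elliptic equation without uniqueness in a second-order compatibility condition.

**An elliptic system.** Pliś [16] (see also [15]) constructed a scalar equation in the plane with principal part $(\partial_t-i\partial_1)^r$ and smooth lower-order coefficients, having a smooth solution $v$ with $0\in\operatorname{supp}v\subset\{t\ge0\}$.

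The functions $(\partial_t-i\partial_1)^j\partial_1^kv$, $j+k<r$, satisfy a first-order system whose principal part is constant and triangular, with diagonal $\partial_t-i\partial_1$. Write its real form as $E_0=\partial_t-a\partial_1+a_0$. Then
$$E=\begin{pmatrix}E_0&\partial_2\\-\partial_2&\partial_t-a^T\partial_1\end{pmatrix}=:\partial_t-a^1\partial_1-a^2\partial_2+(\text{order }0)$$
is a real elliptic system in $\mathbb R^3$, of some size $l$, with constant $a^1,a^2$. It has a smooth solution $h$, independent of $x^2$, with $0\in\operatorname{supp}h\subset\{t\ge0\}$.

**A compatible complex.** Primes denote formal transposes. Near $0$ there are $3l$ smooth solutions $\phi_\alpha$ of $E'\phi=0$ whose spatial $1$-jets form a basis. To see this, rescale so that the zero-order term is small, and perturb the affine solutions of the principal part by a Neumann series in $C^{1,1/2}$.

Consequently there is a unique spatial operator
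$$W'=(\partial_2^2,\,-\partial_1\partial_2,\,\partial_1^2)^T+(\text{order}\le1)$$
annihilating all the $\phi_\alpha$. Every spatial operator of order at most two which annihilates them is a matrix multiple of $W'$.

Let $\mathcal C_0'q=-(\partial_1q_1+\partial_2q_2,\ \partial_1q_2+\partial_2q_3)$. The preceding remark applies to $\mathcal C_0'W'$ and to $W'E'-E'W'$, where $E'$ acts componentwise. After changing zero-order terms in $\mathcal C_0'$ and in three copies of $E'$, we obtain operators $\mathcal C'$ and $E_1'$ with
$$\mathcal C'W'=0,\qquad W'E'=E_1'W'.$$

The spatial first-order operator $\mathcal C'E_1'-E'\mathcal C'$ vanishes on the range of $W'$. The linear syzygies of $(\xi_2^2,-\xi_1\xi_2,\xi_1^2)^T$ are spanned by the rows of $\mathcal C_0'(\xi)$. So this operator is a matrix multiple of $\mathcal C'$ plus a term of order zero. That term vanishes on the range of $W'$ and is therefore zero.

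Transposing, we have
$$W\mathcal C=0,\qquad EW=WE_1,\qquad E_1\mathcal C=\mathcal CE_2.$$
Here $E_1$ and $E_2$ are three and two copies of $E$, up to terms of order zero, and
$$\mathcal Cu=(\partial_1u_1,\ \partial_2u_1+\partial_1u_2,\ \partial_2u_2)+(\text{order }0).$$

As for the Saint-Venant equations, $Wq=0$ implies local solvability of $\mathcal Cf=q$. Indeed, one differentiation determines all second derivatives of $f$. A second gives $9l$ equations of rank $8l$ for the third derivatives, and their compatibility condition is $Wq=0$. The Frobenius theorem then gives a unique solution with $(f,\partial_2f_1)=0$ at $x=0$, depending smoothly on $t$.

**The system.** Solve $Wg=h$ with $g=(0,0,g_3)$. This is an ordinary differential equation in $x^1$ if the coefficient of $\partial_2g_3$ in $W$ vanishes. In general we use all three components, as follows.

Let $\Phi$ be the matrix of spatial $1$-jets of the $\phi_\alpha$, and put $c(\phi)=\Phi^{-1}(\phi,\partial_1\phi,\partial_2\phi)$. The operator $\phi\mapsto\partial_1c(\phi)$ annihilates the $\phi_\alpha$, so it equals $SW'$ for a smooth matrix $S$. Also $\phi=\Phi_0\,c(\phi)$, where $\Phi_0$ has columns $\phi_\alpha$. Transposing these two identities shows that
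$$g=-S^T\int_0^{x^1}\Phi_0^Th\;dx^1$$
solves $Wg=h$. We take this $g$. Since $WE_1g=Eh=0$, we can solve $\mathcal Cf=E_1g$. Both $f$ and $g$ vanish for $t\le0$.

Consider
$$E_2u=f,\qquad\mathcal Cu=g.$$
It satisfies the identity $E_1(\mathcal Cu-g)=\mathcal C(E_2u-f)$. This accounts for all linear syzygies, because the symbol of $\mathcal C$ has none. The system is complete, because $E_1$ is elliptic.

Adding constraints to the evolution equations changes their principal part to
$$\partial_tu_1=-a^2\partial_1u_2-(a^1)^T\partial_2u_2,\qquad\partial_tu_2=-(a^2)^T\partial_1u_1-a^1\partial_2u_1,$$
which is symmetric hyperbolic. But a solution near the origin would give $h=W\mathcal Cu=0$ there, a contradiction.

Finally, add a variable $x^3$ and the constraint $\partial_3u=0$. The new linear syzygies express that $\partial_3$ commutes with the old equations. They give the required rank when $\xi_3\neq0$. When $\xi_3=0$ they raise the rank by $m$, since the old symbol $P(\zeta)$ is injective for real $\zeta\ne0$. So the new system is complete and integrable. This proves Theorem 2(c). ∎

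## 6. Proof of Theorem 3

By (3) and Lemma 5, $\mathcal K$ is a smooth bundle. It is invariant because $CA=BC$. For parts (a) and (b), Lemma 4 gives symbols $N$ and $H>0$ such that $H(A+NC)$ is symmetric.

### (a) Well-posedness

We first solve, for data that need not satisfy the constraints,
$$\partial_tu=\mathcal F(u):=A^j\partial_ju+f+\operatorname{Op}\big(N(w,\xi)\big)\psi. \tag{12}$$
The right side is a rapidly convergent sum $\sum_lY_l(D)\big(a_l^j(w)\partial_ju+b_l(w)\big)$. It is real, because $N$ is real and even. The operator $\mathcal A(u)=\sum_lY_l(D)a_l^j(w)\partial_j$ has first-order symbol $A+NC$.

Apply the Kato–Ponce and Moser inequalities [9, 20] term by term. For $\sigma\ge1$ this gives
$$\begin{aligned}\|\langle D\rangle^\sigma\mathcal F(u)-\mathcal A(u)\langle D\rangle^\sigma u\|_0&\lesssim1+\|u\|_\sigma,\\ \|\mathcal F(u)-\mathcal F(v)-\mathcal A(u)(u-v)\|_0&\lesssim\|u-v\|_0.\end{aligned}\tag{13}$$
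The constants depend on spatial $C^1$ bounds and on a compact subset of $\mathcal O$ containing the values.

Fix $n/2+1<s'<s$ and solve the ordinary differential equation $\partial_tu=J\mathcal F(Ju)$. As long as $\|u-u_0\|_{s'}$ is small, the space-time Lipschitz norm of $Ju$ is bounded. Then (5) and (13) give
$$\|u(t)\|_\sigma\lesssim1+\|u_0\|_\sigma. \tag{14}$$
Interpolating (14), for $\sigma=s$, with $\|u(t)-u_0\|_0\lesssim t$ keeps $\|u-u_0\|_{s'}$ small up to some time $T$. This time is uniform in $J$ and for data in an $H^s$ neighbourhood of $u_0$.

For smooth data, compactness now gives smooth solutions of (12) on $[0,T]$ satisfying (14). By (5) and (13), $C^1$ solutions are unique and depend Lipschitz continuously on their data in $L^2$.

For $H^s$ data we use the Bona–Smith argument [4]. Let $\Pi_i$ be the dyadic frequency projections, and let $u^{(j)}$, for large $j$, have data $\sum_{i\le j}\Pi_iu_0$. Put
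$$c_j=2^{-j}+\sum_i2^{-|i-j|}\|\Pi_iu_0\|_s.$$
This sequence is square summable, and
$$\|u^{(j)}\|_{s+1}\lesssim2^jc_j,\qquad\|u^{(j+1)}-u^{(j)}\|_0\lesssim2^{-sj}c_j.$$
Hence $\|\Pi_i(u^{(j+1)}-u^{(j)})\|_s\lesssim2^{-|i-j|}c_j$. It follows that $u^{(j)}$ converges in $C([0,T];H^s)$, uniformly for $u_0$ in compact sets. Each map $u_0\mapsto u^{(j)}$ is continuous by interpolation. This gives existence and continuous dependence for (12).

The identities (2) extend to $C^1$ functions by approximation. For solutions of (12) we have $e=\operatorname{Op}(N)\psi$. Thus $\partial_t\psi=\mathcal B\psi$, where $\mathcal B$ has first-order symbol $B+CN$. Also $M^j\partial_j\psi$ equals an $L^2$-bounded operator applied to $\psi$.

We may therefore replace the symbol of $\mathcal B$ by $B+CN+N'M$, which Lemma 5 makes symmetrizable. By (5),
$$\|\psi(t)\|_0\lesssim\|\psi(0)\|_0.$$
Constrained data thus give solutions of (1). Conversely, every solution of (1) solves (12), which gives uniqueness. For these solutions, (1) bounds $\partial_tu$ pointwise in terms of $u$ and $\partial_xu$. So (14) gives the continuation criterion.

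### (b) Causality

Put $S(\xi)=(H,\,-HN)$. For real $\zeta$, the matrix
$$S(\xi)P(\zeta)=H(\tau-A-NC)$$
is symmetric, and $SP(dt)=H$. Hence
$$\operatorname{Im}\langle SP(\zeta+i\vartheta)v,v\rangle=\operatorname{Re}\langle SP(\vartheta)v,v\rangle>0$$
for $v\neq0$ and $\vartheta$ near $dt$. So $\Gamma_w$ is a well-defined open cone. Freeze $w=(X_0,u(X_0))$ and write $\Gamma=\Gamma_w$.

**Claim.** *If $\zeta_0\ne0$ is real and $\vartheta\in\Gamma$, then the form $q_\vartheta(v,v')=\langle S(\xi_0)P(\vartheta)v,v'\rangle$ is positive definite on $\mathcal V=\ker P(\zeta_0)$.*

We may assume $k=\dim\mathcal V>0$, so that $\xi_0\ne0$. The polynomial matrix $C$ has constant rank for real, and hence for complex, $\xi$ near $\xi_0$. Choose a holomorphic frame $\iota(\xi)$ of its kernel which is real for real $\xi$. Write $A\iota=\iota a$ and put $p(\zeta)=\det(\tau-a(\xi))$. At every zero of $p$, the matrix $P$ fails to be injective.

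For real $\zeta$, the matrix $\iota^TSP\iota=(\iota^TH\iota)(\tau-a)$ is symmetric. Its kernel at $\zeta_0$ corresponds to $\mathcal V$. Its derivative in a direction $\eta$, restricted to that kernel, is $q_\eta$. So $q_\eta$ is symmetric, and
$$p(\zeta_0+\epsilon\eta)=\epsilon^k\big(c_0\det q_\eta+O(\epsilon)\big),\qquad c_0\ne0.$$
Since $p$ is holomorphic, this also holds for complex $\eta$.

Suppose $\det q_\vartheta=0$ for some $\vartheta\in\Gamma$. Since $q_{dt}>0$, Hurwitz's theorem gives $\sigma_\epsilon\to0$ with
$$p\big(\zeta_0+i\epsilon(\vartheta+\sigma_\epsilon\,dt)\big)=0.$$
For small $\epsilon>0$ the imaginary part of this covector lies in $\Gamma$, a contradiction. Thus $q_\vartheta$ is nondegenerate on the connected set $\Gamma$ and positive at $dt$. The claim follows.

Now take $\vartheta=d\varphi(X_0)$. By the claim and compactness of the half-sphere in $(\zeta,\lambda)$, there are $\mu,c_1>0$ such that, for real $\zeta$ and $\lambda>0$,
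$$\operatorname{Re}\langle S(\xi)P(\vartheta)v,v\rangle+\mu\frac{|P(i\zeta+\lambda\vartheta)v|^2}{|\zeta|^2+\lambda^2}\ge c_1|v|^2. \tag{15}$$
The discontinuity of $S$ at $\xi=0$ does no harm, since $S$ is bounded and the second term is positive definite there.

Let $\mathcal P=P^a(X,u(X))\partial_a$ and $\phi=\varphi+|X-X_0|^2$. Put
$$\mathcal P_\lambda=e^{-\lambda\phi}\mathcal Pe^{\lambda\phi}=\mathcal P+\lambda P(d\phi),\qquad\mathcal S=\big(\operatorname{Re}\operatorname{Op}(H),\,-\operatorname{Op}(HN)\big).$$
For $v$ supported in $|X-X_0|<\delta$, Plancherel's theorem and (15) give
$$c_1\|v\|^2\le\operatorname{Re}\big(\mathcal SP(d\phi)v,v\big)+2\mu\lambda^{-2}\|\mathcal P_\lambda v\|^2+O(\delta+\lambda^{-1})\|v\|^2.$$
Here we used that the error in freezing $\mathcal P_\lambda$ has the form $\partial_a(O(\delta)v)+O(1+\lambda\delta)v$.

Symmetry of $SP$ gives $\operatorname{Re}(\mathcal S\mathcal Pv,v)=O(\|v\|^2)$. The first term on the right is therefore
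$$\lambda^{-1}\operatorname{Re}(\mathcal S\mathcal P_\lambda v,v)+O(\lambda^{-1})\|v\|^2.$$
For small $\delta$ and large $\lambda$ we conclude that $\lambda\|v\|\lesssim\|\mathcal P_\lambda v\|$.

We have $|\mathcal P(u-u')|\lesssim|u-u'|$. Apply the estimate to $v=e^{-\lambda\phi}\chi(u-u')$, with $\chi$ as in §3, and let $\lambda\to\infty$. This gives $u=u'$ near $X_0$.

### (c) Necessity

Write $e=(\partial_t-\mathcal A)u$ and $\psi=\mathcal Cu$. Linearize (2) at $u=0$ and compare the terms containing $\partial_tu$. This gives spatial operators $\mathcal B$ and $\mathcal M_0$, with symbols $B$ and $M$, such that
$$\dot{\mathcal C}=\mathcal B\mathcal C-\mathcal C\mathcal A,\qquad\mathcal M_0\mathcal C=0.$$
Define $\mathcal M_{k+1}=\dot{\mathcal M}_k+\mathcal M_k\mathcal B$. Then $\mathcal M_k\mathcal C=0$, and $\mathcal M_k$ has principal symbol $MB^k$. By (4), the operator
$$\mathcal D=\mathcal C\mathcal C^*+\sum_{k<c}\mathcal M_k^*\langle D\rangle^{-2k}\mathcal M_k,$$
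taken at $t_0$, is elliptic of order two.

For smooth $v$, the function $\mathcal Cv$ is orthogonal to $\ker\mathcal D$. So $\mathcal Cv=\mathcal D\phi$ with $\|\phi\|_1\lesssim\|\mathcal Cv\|_{-1}$. The difference $\mathcal Cv-\mathcal C\mathcal C^*\phi$ lies in the range of $\mathcal C$ and is orthogonal to that range, so it vanishes. Thus $v-\mathcal C^*\phi$ satisfies the constraints, and differs from $v$ by $O(\|\mathcal Cv\|_{-1})$ in $L^2$.

We can now localize as in Strang [19]. Take $v_0\in\mathcal K(t_0,x_0,\xi)\otimes\mathbb C$ and a bump function $\chi$ of $L^2$ norm one. Put
$$\chi_\epsilon=\epsilon^{-n/4}\chi\big((x-x_0)/\sqrt\epsilon\big)e^{ix\cdot\xi/\epsilon}.$$
Since $C(t_0,x_0,\xi)v_0=0$, the function $\mathcal C(\chi_\epsilon v_0)$ is a wave packet of norm $O(\epsilon^{-1/2})$ at frequency $\xi/\epsilon$. Its $H^{-1}$ norm is $O(\sqrt\epsilon)$. There are therefore solutions $u_\epsilon$ with data $\chi_\epsilon v_0+O_{L^2}(\sqrt\epsilon)$.

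Set $b_\epsilon(\sigma)=\int u_\epsilon(t_0+\epsilon\sigma,x)\overline{\chi_\epsilon}\,dx$. Integration by parts gives, for bounded $\sigma\ge0$,
$$b_\epsilon'=iA(t_0,x_0,\xi)b_\epsilon+O(\sqrt\epsilon),\qquad b_\epsilon(0)\to v_0,\qquad|b_\epsilon|\le K|v_0|+o(1).$$
Hence $|e^{iA_{\rm ph}(t_0,x_0,\xi)}|\le K$ for all $x_0$ and all $\xi\ne0$. The Kreiss matrix theorem [11] completes the proof. ∎
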